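# Resetting in a viscoelastic bath with arbitrary memory: exact stationary state and its tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probe is reset to the origin at rate $r$ while the viscoelastic medium around it keeps its memory. Santra and Das recently treated this problem for a medium with one relaxation mode. They obtained the stationary distribution in limiting regimes and reported Gaussian tails for strong memory. We solve the problem for an arbitrary relaxation spectrum, including power-law memory. The stationary state is an explicit mixture of Gaussians. Its variance has a closed form and lies between $1/r$ and $2/r$ for every medium. Its far tails are never Gaussian. They are exponential, with an amplitude that we determine, when the memory kernel has a finite first moment, and they decay as $\exp(-\mathrm{const}\,|x|^{2/(1+\alpha)})$ when it falls off as $t^{-\alpha}$ with $0<\alpha<1$. For one slow mode we derive the large-deviation function that joins the Gaussian regime to the exponential tail. For finitely many modes, returns at any constant speed leave the decay rate of the tail unchanged.

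## I. Introduction

Resetting a Brownian particle to the origin at a constant rate produces a nonequilibrium stationary state with exponential tails [1,2]. This result and most of its extensions rest on renewal: each reset erases the past, so the stationary state is an average of the free propagator over the time since the last reset. The same argument gives the tails for anomalous diffusion and fluctuating interfaces [3,4]. It also underlies the invariance of the Brownian stationary state under returns at constant speed [5]. Renewal is lost when only part of an interacting system is reset [6,7].

A colloid in a viscoelastic fluid is such a system, since the trap acts on the colloid and leaves the fluid strained. Experiments show that the stored stress opposes the reset [8]. Biswas *et al.* [9] treated general memory kernels, but restarted the memory together with the particle. Goswami [10] considered a probe coupled to one bath particle that is not reset, using a renewal equation in which the bath restarts from its initial distribution.

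Santra and Das [11] kept the memory across resets in the one-particle model. They computed the variance and kurtosis exactly. From a quasistatic approximation at large bath friction $\gamma$, they obtained a stationary distribution with Gaussian tails. They also showed that the stationary state depends on the return speed. They left open both the distribution at finite $\gamma$ and the extension to several modes or power-law memory.

In this work we address both questions. We map the probe to a random walker that runs backward in time and can be removed at the reset times. This gives the stationary distribution, Eq. (10), its variance, Eq. (13), and its tails, Eqs. (19)–(23), for an arbitrary relaxation spectrum. The Gaussian decay found in Ref. [11] turns out to be an intermediate regime, which gives way to an exponential tail on the scale $|x|\sim\sqrt\gamma$. Equation (27) describes the whole crossover.

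Section II defines the model. Section III treats instantaneous resets and Sec. IV treats returns at finite speed. We conclude in Sec. V. The longer estimates are given in the appendices.

## II. Modeling the viscoelastic bath

We set $k_BT$ and the bare friction of the probe to one. The probe $x$ is attached by springs $k_i$ to bath particles $q_i$ with frictions $\gamma_i$ [12]:

$$
\dot x=-\sum_i k_i(x-q_i)+\sqrt2\,\eta_0,\qquad
\gamma_i\dot q_i=k_i(x-q_i)+\sqrt{2\gamma_i}\,\eta_i . \tag{1}
$$

The $\eta$'s are independent unit white noises. Initially $x=0$ and the springs are in equilibrium. Eliminating the bath gives

$$
\dot x(t)+\int_0^t K(t-t')\,dx(t')=F(t),\qquad
\langle F(t)F(t')\rangle=2\delta(t-t')+K(|t-t'|), \tag{2}
$$

with Gaussian $F$ and

$$
K(t)=\int e^{-\nu t}\mu(d\nu),\qquad \gamma=\int_0^\infty K(t)\,dt,\qquad D=\frac1{1+\gamma}. \tag{3}
$$

For Eq. (1), $\mu$ has weight $k_i$ at $\nu_i=k_i/\gamma_i$. We allow $\mu$ to be any finite positive measure on $(0,\infty)$. This includes kernels with power-law tails, for which one can have $\gamma=\infty$ and $D=0$. The model of Ref. [11] is $K(t)=e^{-t/\gamma}$.

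If the probe is suddenly shifted by one unit and the bath is left in place, the mean shift that remains after a time $t$ is $\chi(t)$. Its Laplace transform is

$$
\tilde\chi(s)=\frac1{s+s\tilde K(s)} . \tag{4}
$$

Let $X(t)$ be the solution of Eq. (2) without resetting. By the standard fluctuation–dissipation calculation (see, e.g., Sec. II of Ref. [9]), $X$ is a centered Gaussian process with stationary increments and

$$
\langle[X(t'+t)-X(t')]^2\rangle=\sigma^2(t)=2\int_0^t\chi(u)\,du . \tag{5}
$$

The function $\chi$ is also a return probability. Consider a walker that jumps from a site called *home* to a site $\nu$ at rate $\mu(d\nu)$, and back at rate $\nu$. If it starts at home, the probability of finding it there has Laplace transform $[s+K(0)-\int\nu(s+\nu)^{-1}\mu(d\nu)]^{-1}$, which is Eq. (4).

The walk is reversible, so $\chi$ is a mixture of decaying exponentials. It decreases from $1$ to $D$. Hence $\sigma^2$ is concave and $\sigma^2(t)\le2t$. It is also unbounded, because $\tilde\chi(s)\to\infty$ as $s\to0$.

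## III. Instantaneous reset

At the times of a Poisson process of rate $r$, we set $x=0$ and leave the bath untouched. The jumps of $x$ therefore enter the memory integral in Eq. (2).

We write $G(x;v)=(2\pi v)^{-1/2}e^{-x^2/2v}$. If each reset also re-equilibrated the bath, as in Ref. [9], the stationary distribution would be

$$
P_{\rm ren}(x)=\int_0^\infty dt\,re^{-rt}\,G\big(x;\sigma^2(t)\big). \tag{6}
$$

### A. Exact solution

Fix an observation time $t$, and let the resets occur at $t-t_j$, with $0<t_1<t_2<\dots$. The ages $t_j$ form a Poisson process, which we continue to the whole half-line.

Start the walker at home, and remove it at the first $t_j$ at which it is at home. Call this time $\zeta$, and let $w_j$ be the probability that $\zeta=t_j$. We write $\mathsf E$ for the average over walkers at fixed $\{t_j\}$. Similar backward walks are used to represent harness processes [13].

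Let $S(u)$ be the probability that the walker has survived to time $u$, and $R(u)$ the probability that it has survived and is at home. Decomposing according to $\zeta$ gives

$$
R(u)=\chi(u)-\sum_{t_j\le u}w_j\,\chi(u-t_j),\qquad S(u)=1-\sum_{t_j\le u}w_j . \tag{7}
$$

The conditions $R(t_j)=0$ determine the $w_j$ recursively. By construction $0\le R\le\chi$, and $S$ drops by $R(t_j^-)$ at $t_j$.

Now let $x_j$ be the position of the probe just before the reset at $t-t_j$. By linearity,

$$
x(t)=X(t)-\sum_{j}\chi(t_j)\,x_j,\qquad
0=X(t-t_i)-\sum_{j\ge i}\chi(t_j-t_i)\,x_j ,
$$

where the sums run over $t_j<t$. The second relation says that the probe is at the origin after reset $i$. Multiply it by $w_i$, sum over $i$, and use $R(t_j)=0$. This gives $\sum_j\chi(t_j)x_j=\sum_iw_iX(t-t_i)$. Since $X(0)=0$,

$$
x(t)=\mathsf E\,[X(t)-X(t-\zeta_t)],\qquad \zeta_t=\min(\zeta,t). \tag{8}
$$

At fixed reset times, $x(t)$ is thus a centered Gaussian. To find its variance $V_t$, introduce a second, independent walker with removal time $\zeta'$. Equation (5) gives

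$$
\begin{aligned}
V_t&=\tfrac12\,\mathsf E\big[\sigma^2(\zeta_t)+\sigma^2(\zeta'_t)-\sigma^2(|\zeta_t-\zeta'_t|)\big]\\
&=\mathsf E\big[\sigma^2(\zeta'_t)-\sigma^2((\zeta'_t-\zeta_t)_+)\big]
=2\,\mathsf E\int_0^{\zeta'_t}R\,du=2\int_0^tRS\,du .
\end{aligned} \tag{9}
$$

Here $(\cdot)_+$ is the positive part, and the third equality is the integral of Eq. (7).

The variance $V_t$ increases with $t$, and we show below that its limit has finite mean. A stationary distribution therefore exists for every bath, and it is

$$
\boxed{\;P(x)=\big\langle G(x;V)\big\rangle,\qquad V=2\int_0^\infty R(u)S(u)\,du .\;} \tag{10}
$$

The average is over the Poisson points $t_j$.

The initial condition does not affect this limit. The noise-free form of Eq. (1) is the backward equation of the walker. Changing the initial positions by at most $\Delta$ therefore changes $x(t)$ by at most $S(t)\Delta$, which tends to zero.

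### B. Moments

Let $n(u)$ and $n'(u)$ equal one when the respective walker is at home, and zero otherwise. Then

$$
V=\mathsf E\int_0^{\min(\zeta,\zeta')}(n+n')\,du .
$$

After averaging over the resets, the pair is stopped at rate $r$ whenever at least one walker is at home. The mean time spent in that condition is exactly $1/r$, from any starting sites. Since $n+n'$ then equals one or two, the stationary variance $M=\langle V\rangle$ obeys

$$
\frac1r\le M\le\frac2r . \tag{11}
$$

No medium can reduce the variance below half of its value in the pure solvent. In contrast, Eq. (6) has variance $2/[r(1+\tilde K(r))]$, which can be arbitrarily small.

To compute $M$, let $\bar R=\langle R\rangle$ and $\bar S=\langle S\rangle$. They describe one walker removed at rate $r$ while at home. Thus $\bar R$ has Laplace transform $[s+r+s\tilde K(s)]^{-1}$, and $d\bar S/du=-r\bar R$.

The stopping rate of the pair is $r(n+n'-nn')$. In the corresponding survival weight, insert the identity

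$$
e^{r\int_0^unn'}=1+r\int_0^u du'\,n(u')n'(u')\,e^{r\int_{u'}^unn'} .
$$

The Markov property at $u'$ then shows that $g=\langle RS\rangle$ satisfies

$$
g(u)=\bar R(u)\bar S(u)+r\int_0^u\bar R(u')^2\,g(u-u')\,du' .
$$

Integrating once gives a closed equation for the mean squared displacement,

$$
\langle x^2(t)\rangle=\frac{1-\bar S(t)^2}{r}+r\int_0^t\bar R(u)^2\,\langle x^2(t-u)\rangle\,du . \tag{12}
$$

Letting $t\to\infty$ and using Parseval's identity, we find

$$
\boxed{\;M=\frac1{r(1-rJ)},\qquad
J=\int_0^\infty\bar R^2\,du=\frac1\pi\int_0^\infty\frac{d\omega}{|r+i\omega[1+\tilde K(i\omega)]|^2}.\;} \tag{13}
$$

For $K=ke^{-\nu t}$ this gives $M=2(r+\nu+k)/[r(r+\nu+2k)]$. Setting $k=1$ and $\nu=1/\gamma$ recovers Eq. (18) of Ref. [11]. The limits $k\to\infty$ and $k\to0$ show that both bounds in Eq. (11) are sharp.

We now turn to higher moments. The mean of $\int(n+n')\,du$ is $1/r$ plus the mean time during which both walkers are at home. By the Markov property, the latter is largest when both start at home. Writing $\langle\cdot\rangle_u$ for the average at fixed resets up to age $u$, we obtain

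$$
S(u)^2/r\le\langle V-V_u\rangle_u\le S(u)^2M . \tag{14}
$$

Following Khas'minskii [14], we write $(V-V_u)^m=m\int_u^\infty(V-V_s)^{m-1}dV_s$. Induction on $m$ gives $\langle(V-V_u)^m\rangle_u\le m!\,M^m$, and hence

$$
\langle x^{2m}\rangle\le(2m)!\,(M/2)^m . \tag{15}
$$

In particular the excess kurtosis, $3(\langle V^2\rangle/M^2-1)$, lies in $[0,3]$. This range was noted in Ref. [11] for one bath particle, and it holds for every bath.

Equation (14) also limits the speed of relaxation. The walker leaves home before removal and then stays away for longer than $t$ with probability $K(t)/[r+K(0)]$. This is a lower bound on $\bar S(t)$, so

$$
M-\langle x^2(t)\rangle\ge \frac{K(t)^2}{r\,[r+K(0)]^2}.
$$

With power-law memory, the approach to stationarity is therefore at best algebraic.

### C. Stationary distribution

The tails of $P(x)$ are set by large values of $V$. For $u<t_1$ we have $R=\chi$ and $S=1$, so $V\ge\sigma^2(t_1)$. We now show that the earlier history cannot add much to this.

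Choose $0<r'<r$ and put $c=-\ln(1-r'/r)/r'$. The function $r(1-e^{-cy})$ is concave and increasing, and it equals $y$ at $y=0$ and $y=r'$. Therefore

$$
y-r(1-e^{-cy})\le(y-r')_+\qquad(y\ge0). \tag{16}
$$

For $\theta>0$ define

$$
Z_u=\exp\Big[\theta\int_0^uR\,du'+c\,\theta S(u)-\int_0^u(\theta\chi-r')_+\,du'\Big].
$$

A reset multiplies $Z_u$ by $e^{-c\theta R}$. The mean growth rate of $Z_u$ is thus

$$
\theta R-r(1-e^{-c\theta R})-(\theta\chi-r')_+ ,
$$

which is nonpositive by Eq. (16) and $R\le\chi$. Hence $\langle Z_u\rangle\le Z_0=e^{c\theta}$.

Let $W=\int_0^\infty R\,du$, and take $\theta=r'/\chi(T)$ for some $T>0$. Because $\chi$ is nonincreasing, the limit $u\to\infty$ gives

$$
\langle e^{\theta W}\rangle\le\exp\big[c\theta+\theta\sigma^2(T)/2-r'T\big].
$$

By Markov's inequality,

$$
\mathrm{Prob}\big[W\ge\sigma^2(T)/2+c\big]\le e^{-r'T}. \tag{17}
$$

Since $\sigma^2(t_1)\le V\le2W$, we have for every bath and every $T>0$

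$$
\mathrm{Prob}[V\ge\sigma^2(T)]\ge e^{-rT},\qquad
\mathrm{Prob}[V\ge\sigma^2(T)+2c]\le e^{-r'T}. \tag{18}
$$

Appendix A converts these bounds into the tail law

$$
\boxed{\;-\ln P(x)\simeq\Phi(x)=\min_{t>0}\Big[rt+\frac{x^2}{2\sigma^2(t)}\Big],\;} \tag{19}
$$

where $\simeq$ means that the ratio tends to one as $|x|\to\infty$. Because $\sigma^2$ is unbounded, $\Phi/x^2\to0$. **The far tails are therefore never Gaussian.**

The function $\Phi$ is the saddle-point exponent known from renewal resetting [3,4]. The retained memory appears at the next order. Appendix A also shows that, for $K\ne0$ and large $|x|$,

$$
C_1\frac{\Phi^2}{x^2}-C_2\le\ln\frac{P(x)}{P_{\rm ren}(x)}\le C_3\frac{\Phi^2}{x^2}\ln|x| , \tag{20}
$$

with positive constants that depend on $K$ and $r$. There are two cases.

*Finite total friction.* For $\gamma<\infty$ we have $\sigma^2\simeq2Dt$, so $\Phi\simeq\kappa|x|$ with $\kappa=\sqrt{r(1+\gamma)}$.

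Let $U$ be the integral $2\int_0^\infty RS\,du$ for a walker started away from home with weights $D\mu(d\nu)/\nu$, whose total is $1-D$. Appendix B shows that

$$
\lim_{|x|\to\infty}\frac{P(x)}{P_{\rm ren}(x)}=\mathcal A=\big\langle e^{\kappa^2U/2}\big\rangle,\qquad
e^{\gamma^2/[2(1+\gamma)]}\le\mathcal A<\infty . \tag{21}
$$

If $b=2D^2\int_0^\infty tK(t)\,dt$ is finite, as it is for any finite number of modes, then

$$
P(x)\simeq\frac\kappa2\,\mathcal A\,e^{\kappa^2b/2}\,e^{-\kappa|x|}. \tag{22}
$$

The retained memory thus raises the tail by a factor at least exponentially large in $\gamma$.

*Infinite total friction.* For $\gamma=\infty$ we have $\sigma^2(t)/t\to0$, so $\Phi/|x|\to\infty$. The tail is faster than exponential, and $P/P_{\rm ren}$ diverges by Eq. (20).

If $K(t)\simeq K_\alpha t^{-\alpha}$ with $0<\alpha<1$, Eq. (4) and the Tauberian theorem give $\sigma^2\simeq2D_\alpha t^\alpha$, where $D_\alpha=\sin(\pi\alpha)/(\pi\alpha K_\alpha)$. Then

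$$
-\ln P(x)\simeq\frac{(1+\alpha)r}{\alpha}\left(\frac{\alpha x^2}{4rD_\alpha}\right)^{1/(1+\alpha)} . \tag{23}
$$

By Eq. (20), $\ln(P/P_{\rm ren})$ grows as $|x|^{2(1-\alpha)/(1+\alpha)}$, up to at most a logarithmic factor.

### D. Single bath particle and the strong-memory crossover

We now take the model of Ref. [11], $K=e^{-t/\gamma}$. Let $a=1-D$ and $\lambda=1/a$, so that $\chi=D+ae^{-\lambda t}$ and $b=2a^2$.

After any reset, a surviving walker is on the single bath site. Let $Q$ be the value of $2\int RS\,du$ for a walker started there. Until the next reset, this walker has $S=1$ and $R=D(1-e^{-\lambda u})$.

Let $\tau_0,\tau_1,\dots$ be independent exponential times of rate $r$, and put $Y_j=1-e^{-\lambda\tau_j}$. Summing over the intervals between resets gives

$$
V=2D\tau_0+2a^2Y_0+a^2Y_0^2\,Q,\qquad
Q=2D\sum_{j\ge1}(\tau_j-aY_j)\prod_{i=1}^{j-1}(1-DY_i)^2 . \tag{24}
$$

Equations (10) and (24) give the stationary distribution for all $\gamma$ and $r$. Its tail is Eq. (22), with $U=a^2Q$. Random series of this kind are known as perpetuities [15], and they also arise in partial resetting [16].

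To describe large $\gamma$, define $z(p)$ for $|p|<\sqrt r$ as the unique root of

$$
r\int_0^\infty dt\,\exp\big[-(r-p^2)t-z\,(1-e^{-t})\big]=1 , \tag{25}
$$

or equivalently of ${}_1F_1(1;1+r-p^2;-z)=1-p^2/r$. Put

$$
\Omega(p)=\frac{p^2}2+\int_0^p\frac{z(p')}{p'}\,dp' . \tag{26}
$$

Appendix C shows that, at fixed $r$ and $y$,

$$
\boxed{\;\lim_{\gamma\to\infty}\frac{-\ln P\big(y\sqrt{1+\gamma}\big)}{1+\gamma}=I(y)=\max_{|p|<\sqrt r}\,[\,py-\Omega(p)\,].\;} \tag{27}
$$

The maximum is attained where $y=p+z(p)/p$.

Expanding Eq. (25) gives $z=(1+r)p^2/r+p^4/[r^2(r+2)]+O(p^6)$. At the other end, $z$ diverges logarithmically as $|p|\to\sqrt r$. Therefore

$$
I(y)=\begin{cases}
\dfrac{r\,y^2}{2(2r+1)}-\dfrac{r^2y^4}{4(r+2)(2r+1)^4}+O(y^6), & y\to0,\\[2ex]
\sqrt r\,|y|-\Omega(\sqrt r)+o(1), & |y|\to\infty .
\end{cases} \tag{28}
$$

The quadratic term is exactly the Gaussian exponent in Eq. (28) of Ref. [11]. That exponent applies for $1\ll|x|\ll\sqrt\gamma$, and the exponential tail takes over for $|x|\gg\sqrt\gamma$. The limits $\gamma\to\infty$ and $|x|\to\infty$ do not commute.

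For every $r$, the quartic term is less than $0.02\,y^2$ times the quadratic one. The crossover is thus slow, which is consistent with the Gaussian behavior seen at $\gamma=100$ in Ref. [11].

## IV. Non-instantaneous resetting

### A. Return protocol

We now consider Eq. (1) with finitely many bath particles and the return protocol of Refs. [5,11]. Diffusion is interrupted at rate $r$. The probe then follows $\dot x=-v_0\,\mathrm{sgn}\,x$ until it reaches the origin, while the bath particles continue to obey Eq. (1).

The duration of a return depends on the noise, so Eq. (8) no longer gives a Gaussian mixture. We work instead with the bath configuration at the start of each diffusive phase. Appendix D shows that, for every $0<v_0<\infty$, this Markov chain has a unique stationary distribution $\rho_0$. This distribution is even, and all its exponential moments are finite.

### B. Stationary distribution

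Given the initial bath configuration $\mathbf q$, the position after diffusing for a time $t$ is Gaussian, with mean $m_t(\mathbf q)$ and variance $v_t$. The mean is $\sum_i\pi_t(i)q_i$, where $\pi_t(i)$ is the probability that the free walker is on site $i$. Hence $|m_t|\le\max_i|q_i|$, and

$$
m_t\to x_c=D\sum_i\gamma_iq_i\qquad(t\to\infty).
$$

Averaging over equilibrium springs must reproduce Eq. (5). This gives

$$
v_t=\sigma^2(t)-\sum_i\pi_t(i)^2/k_i=2Dt+b/2+o(1).
$$

The distribution in the diffusive phase is

$$
P_d(x)=\int\rho_0(d\mathbf q)\int_0^\infty dt\,re^{-rt}\,G\big(x-m_t(\mathbf q);v_t\big). \tag{29}
$$

Because the interruptions are Poissonian, $P_d$ is also the distribution of the points from which returns start. Adding the mean times spent near $x$ in the two phases, as in Refs. [5,11], gives the long-time occupation density

$$
P(x)=\frac{P_d(x)+(r/v_0)\int_{|x|}^\infty P_d(x')\,dx'}{1+r\ell/v_0},\qquad \ell=\int|x|P_d(x)\,dx .
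$$

Inserting the tail of $P_d$, derived in Appendix B, we obtain

$$
P(x)\simeq\frac\kappa2\;\frac{v_0+r/\kappa}{v_0+r\ell}\;e^{\kappa^2b/4}\,\big\langle e^{\kappa x_c}\big\rangle_{\rho_0}\;e^{-\kappa|x|}. \tag{30}
$$

The return speed enters only the amplitude. Memory destroys the invariance of the full distribution [11], but the decay rate $\kappa=\sqrt{r(1+\gamma)}$ is the same at every speed.

## V. Conclusion

We have obtained the stationary state of a probe that is reset in a medium with an arbitrary relaxation spectrum, while the medium keeps its memory. The variance is fixed to within a factor of two by the solvent friction alone. The far tails are governed by the free motion at long times, and the retained memory enhances them by a factor that stays bounded exactly when the total friction is finite. For the model of Ref. [11], the Gaussian decay is the small-$y$ part of the large-deviation function (27).

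Some questions remain open. For power-law memory, Eq. (20) fixes the exponent of the enhancement but not its coefficient. Our treatment of finite return speeds covers finitely many modes and leaves the amplitude in terms of $\rho_0$. It would also be useful to apply the representation (8) to first-passage times.

## Appendix A: Derivation of Eqs. (19) and (20)

Let $\epsilon=\Phi/x^2$, which tends to zero as $|x|\to\infty$. Since $\sigma^2\le2t$, we have $\Phi\ge\sqrt r|x|$.

Restrict the integral in Eq. (6) to $[T,T+1]$, where $T\le\Phi/r$ is the minimizer in Eq. (19). This gives

$$
\ln P_{\rm ren}\ge-\Phi-O(\ln|x|). \tag{A1}
$$

*Upper bound.* For $|x|\ge1$,

$$
G(x;v)=G(1;v)\,e^{-(x^2-1)/2v}\le e^{-(x^2-1)/2v}, \tag{A2}
$$

and the right side increases with $v$. Equation (18) therefore gives $P\le r'\int_0^\infty e^{-f(t)}dt$, where

$$
f(t)=r't+\frac{x^2-1}{2[\sigma^2(t)+2c]} .
$$

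Let $f_*=\min f$, and note that $f_*\le\Phi$. Since $f(t)\ge\max(f_*,r't)$, we have $P\le(1+f_*)e^{-f_*}$.

At the minimizer of $f$, its second term is at most $\Phi$. At that point, therefore,

$$
\frac{x^2-1}{2(\sigma^2+2c)}\ge\frac{x^2-1-4c\Phi}{2\sigma^2}.
$$

Choose $r'=r(1-\epsilon)$, so that $c=\ln(1/\epsilon)/r'$. Then $f_*\ge(1-\delta)\Phi$ with $\delta=\max(\epsilon,\,x^{-2}+4c\epsilon)$, and

$$
\ln P\le-\Phi+O\big(\Phi\,\epsilon\ln(1/\epsilon)\big)+O(\ln|x|). \tag{A3}
$$

Since $1/\epsilon\le|x|/\sqrt r$ and $\Phi\epsilon\ge r$, Eqs. (A1) and (A3) give the upper bound in Eq. (20).

*Lower bound.* Given $t_1=t$, write $V=\sigma^2(t)+U_t$. Then

$$
P(x)=\int_0^\infty dt\,re^{-rt}\big\langle G\big(x;\sigma^2(t)+U_t\big)\big\rangle . \tag{A4}
$$

Section III B gives $\langle U_t\rangle\ge[1-\chi(t)]^2/r$ and $\langle U_t^2\rangle\le8/r^2$. By the Paley–Zygmund and Markov inequalities, there are constants $0<u_0<u_1$ such that $U_t\in[u_0,u_1]$ with probability bounded away from zero, uniformly in $t\ge1$.

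By Eq. (A2), the ranges $t<1$ and $t>2\Phi/r$ contribute at most $e^{-(x^2-1)/4}+e^{-2\Phi}$ to $P_{\rm ren}$. This is negligible by Eq. (A1).

The definition of $\Phi$ implies $\sigma^2(\Phi/2r)\le1/\epsilon$. By concavity, $v=\sigma^2(t)$ lies in $[\sigma^2(1),4/\epsilon]$ on the remaining range. There, for $U_t\in[u_0,u_1]$ and large $|x|$,

$$
\frac{G(x;v+U_t)}{G(x;v)}=\Big(1+\frac{U_t}v\Big)^{-1/2}\exp\Big[\frac{x^2U_t}{2v(v+U_t)}\Big]\ge C\,e^{u_0\Phi^2/(40x^2)} . \tag{A5}
$$

This proves the lower bound in Eq. (20). Together with Eqs. (A1) and (A3), it also proves Eq. (19).

## Appendix B: Tail amplitudes

Let $0<\gamma<\infty$. We first establish two properties of $U_t$.

(i) *Exponential moments.* By Eq. (17), $\langle e^{\theta W}\rangle<\infty$ for $\theta<r/D=\kappa^2$. Decompose the surviving walkers according to their first arrival at home after $t$. This writes $\int_t^\infty R\,du$ as a weighted average of time-shifted copies of $W$, with total weight $S(t)=1-\chi(t)\le1-D$. Since $U_t\le2S(t)\int_t^\infty R\,du$, Jensen's inequality gives

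$$
\sup_t\big\langle e^{p^2U_t/2}\big\rangle\le\big\langle e^{p^2(1-D)^2W}\big\rangle<\infty\qquad\text{for }0<p<\frac{\kappa}{1-D}. \tag{B1}
$$

(ii) *Convergence.* Just after $t_1=t$, the surviving walker has weights

$$
\pi_t(d\nu)=\mu(d\nu)\int_0^t\chi(t-u)e^{-\nu u}du .
$$

These are dominated by the finite measure $\mu(d\nu)/\nu$, so they converge in total variation to $D\mu(d\nu)/\nu$.

Measure the later resets from $t$. Then $U_t=\iint\pi_t(d\nu)\pi_t(d\nu')H(\nu,\nu')$, where $H$ is $\mathsf E\int(n+n')\,du$ up to the first removal, for a pair started at $\nu,\nu'$. As in Eq. (11), $1/r\le\langle H\rangle\le2/r$. Hence $U_t\to U$ in mean, and $\langle U\rangle\ge(1-D)^2/r$. Jensen's inequality gives the lower bound on $\mathcal A$, and Eq. (B1) shows that $\mathcal A$ is finite.

Now fix $\kappa<p<\kappa/(1-D)$ and split the integral (A4) at $\sigma^2(t)=|x|/p$.

For smaller $t$, use

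$$
G(x;v)\le(2\pi v)^{-1/2}e^{-p|x|+p^2v/2}, \tag{B2}
$$

together with Eq. (B1) and $rt\simeq\kappa^2\sigma^2(t)/2$. This part is at most $\exp[-(p^2+\kappa^2)|x|/(2p)+o(|x|)]$. It is negligible compared with $P_{\rm ren}=e^{-\kappa|x|+o(|x|)}$.

For larger $t$, the ratio in Eq. (A5) is at most $e^{p^2U_t/2}$, which is uniformly integrable by Eq. (B1). By Laplace's method, the normalized integrand of Eq. (6) concentrates at $\sigma^2(t)/|x|=1/\kappa$. There the ratio tends in probability to $e^{\kappa^2U/2}$. This proves Eq. (21).

If $b<\infty$, the small-$s$ expansion of Eq. (4) shows that $\sigma^2(t)-2Dt$ increases to $b$. Apply the same splitting with this bounded quantity in place of $U_t$, and use

$$
\int_0^\infty re^{-rt}G(x;2Dt)\,dt=\frac\kappa2e^{-\kappa|x|}.
$$

The result is $P_{\rm ren}\simeq(\kappa/2)e^{\kappa^2b/2-\kappa|x|}$, which gives Eq. (22).

The splitting also applies to Eq. (29), with $v_t-2Dt\to b/2$. The shift $m_t$ multiplies the bound (B2) by at most $e^{p|m_t|}$. For $v_t\ge|x|/p$, it multiplies $G$ by $e^{xm_t/v_t-m_t^2/2v_t}\le e^{p|m_t|}$. At the saddle point this factor tends to $e^{\pm\kappa x_c}$ as $x\to\pm\infty$. Since $\rho_0$ is even and has all exponential moments, dominated convergence gives

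$$
P_d(x)\simeq\frac\kappa2\,e^{\kappa^2b/4}\,\langle e^{\kappa x_c}\rangle_{\rho_0}\,e^{-\kappa|x|}.
$$

## Appendix C: The limit of large $\gamma$

The left side of Eq. (25) decreases from $r/(r-p^2)$ to zero as $z$ runs from $0$ to $\infty$. The root is therefore unique. It is analytic in $p^2$, with $z=O(p^2)$ near zero.

The bound $1-e^{-t}\le1$ gives $z\ge\ln[r/(r-p^2)]$. Splitting the integral at $t=1$ gives an upper bound of the same order as $|p|\to\sqrt r$. Thus $\Omega(\sqrt r)$ is finite, while $\Omega'$ diverges there.

Let $h(p)=\langle e^{p^2Q/2D}\rangle$, and define

$$
(\mathcal T\phi)(p)=\big\langle e^{p^2(\tau-aY)}\,\phi\big(p(1-DY)\big)\big\rangle,\qquad Y=1-e^{-\lambda\tau}.
$$

Iterating, we have

$$
(\mathcal T^j\phi)(p)=\big\langle e^{p^2Q_j/2D}\,\phi(p\,\Pi_j)\big\rangle . \tag{C1}
$$

Here $Q_j\uparrow Q$ are the partial sums in Eq. (24), and $\Pi_j=\prod_{i\le j}(1-DY_i)\to0$ almost surely.

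Fix $p_0<\sqrt r$ and $\varepsilon>0$. Put $\Psi=\Omega-p^2$ and $h_\pm=\exp[(\Psi\pm\varepsilon p^2)/D]$. Let $\bar Y=1-e^{-\tau}$, so that $\bar Y\le Y\le\lambda\bar Y$ with $\lambda=1+O(D)$.

We have $p\Psi'=z-p^2$, and $\Psi''$ is bounded on $[0,p_0]$. Taylor's formula therefore gives

$$
\frac{\mathcal Th_\pm}{h_\pm}=\Big\langle\exp\big[p^2\tau-z\bar Y\mp2\varepsilon p^2\bar Y+O(Dp^2\bar Y)\big]\Big\rangle ,
$$

where the error term is uniform in $\tau$ and in $p\in[0,p_0]$.

For small $D$ the term in $\varepsilon$ dominates the error. Equation (25) then gives $\mathcal Th_+\le h_+$ and $\mathcal Th_-\ge h_-$. Iterate these inequalities and use Eq. (C1), noting that $h_\pm(0)=1$. Fatou's lemma gives $h\le h_+$, and dominated convergence then gives $h\ge h_-$. Hence $D\ln h\to\Psi$ uniformly on $[0,p_0]$.

By Eq. (24), the generating function of the probe position is

$$
\big\langle e^{px/\sqrt D}\big\rangle=\big\langle e^{p^2\tau+p^2a^2Y/D}\,h(paY)\big\rangle .
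$$

It is at most $e^{p^2/D}h(p)\,r/(r-p^2)$. A matching lower bound on the exponential scale follows by keeping only $\tau>L$ and letting $L\to\infty$ after $D\to0$. Therefore

$$
D\ln\big\langle e^{px/\sqrt D}\big\rangle\to p^2+\Psi(p)=\Omega(p)\qquad(|p|<\sqrt r).
$$

For $|p|\ge\sqrt r$ the generating function is infinite.

The limit $\Omega$ is differentiable, and its derivative takes every real value. The Gärtner–Ellis theorem [17] then gives a large-deviation principle for $\sqrt D\,x$, with speed $1/D$ and rate function $I$.

Finally, $P$ is a mixture of centered Gaussians, so it decreases with $|x|$. Its value at a point $x\neq0$ lies between its averages over short adjacent intervals on either side. Continuity of $I$ then yields Eq. (27) for $y\ne0$. At $y=0$, the remaining upper bound follows from $P(0)\le\langle(4\pi D\tau_0)^{-1/2}\rangle=\kappa/2$.

## Appendix D: The bath at the end of a return

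Let $\xi_i=\sqrt{k_i}\,(q_i-x)$ and $\nu_*=\min_i\nu_i$.

During diffusion, $\boldsymbol\xi$ is an Ornstein–Uhlenbeck process with relaxation matrix $B_{ij}=\nu_i\delta_{ij}+\sqrt{k_ik_j}$ and noise covariance $2B$. The eigenvalues of $B$ are at least $\nu_*$. During a return, the matrix is $\nu_i\delta_{ij}$ and there is an additional drift $\pm v_0\sqrt{k_i}$.

Over one cycle, with diffusion time $\tau$, it follows that

$$
|\boldsymbol\xi_{\rm new}|\le e^{-\nu_*\tau}|\boldsymbol\xi|+v_0\Big(\sum_i k_i/\nu_i^2\Big)^{1/2}+|\mathbf g|+|\mathbf g'| .
$$

Here $\mathbf g$ and $\mathbf g'$ are the noises accumulated in the two phases. Given the duration of its phase and everything before it, each is a centered Gaussian with covariance at most the identity. For every $\theta>0$, therefore,

$$
\big\langle e^{\theta|\boldsymbol\xi_{\rm new}|}\,\big|\,\boldsymbol\xi\big\rangle\le C_\theta\big\langle\exp(\theta e^{-\nu_*\tau}|\boldsymbol\xi|)\big\rangle\le\tfrac12e^{\theta|\boldsymbol\xi|}+C'_\theta . \tag{D1}
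$$

The last step holds because the middle expression is $o(e^{\theta|\boldsymbol\xi|})$, by dominated convergence.

Next, start from any point of a given ball. With probability bounded below, the diffusive phase ends with $1\le|x|\le2$ and with $\boldsymbol\xi$ in a fixed bounded set. The return then lasts between $1/v_0$ and $2/v_0$ and adds a nondegenerate Gaussian. The transition density to the unit ball is thus bounded below, uniformly in the starting point.

By Harris' theorem [18], this lower bound and the drift condition (D1) imply a unique stationary distribution $\rho_0$, to which the chain converges and under which $e^{\theta|\boldsymbol\xi|}$ is integrable. This holds for every $\theta$. Uniqueness and reflection symmetry make $\rho_0$ even.

## References

[1] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[2] M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A **53**, 193001 (2020).

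[3] S. Gupta, S. N. Majumdar, and G. Schehr, Phys. Rev. Lett. **112**, 220601 (2014).

[4] S. N. Majumdar, S. Sabhapandit, and G. Schehr, Phys. Rev. E **91**, 052131 (2015).

[5] A. Pal, Ł. Kuśmierz, and S. Reuveni, Phys. Rev. E **100**, 040101 (2019); New J. Phys. **21**, 113024 (2019).

[6] A. Miron and S. Reuveni, *Diffusion with local resetting and exclusion*, arXiv:2011.08241.

[7] R. Majumder, A. Acharya, and S. Gupta, *Analytical approach to subsystem resetting in generalized Kuramoto models*, arXiv:2604.04769.

[8] F. Ginot and C. Bechinger (2026), as reported in Ref. [11] (reference 51 there).

[9] A. Biswas, J. L. A. Dubbeldam, T. Sandev, and A. Pal, *A resetting particle embedded in a viscoelastic bath*, arXiv:2412.09260.

[10] K. Goswami, *Stochastic resetting in a nonequilibrium environment*, arXiv:2412.19564.

[11] I. Santra and D. Das, *Resetting in a viscoelastic bath: the bath remembers*, arXiv:2603.17027.

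[12] I. Goychuk, Adv. Chem. Phys. **150**, 187 (2012).

[13] P. A. Ferrari and B. M. Niederhauser, Stochastic Process. Appl. **116**, 939 (2006).

[14] R. Z. Khas'minskii, Theory Probab. Appl. **4**, 309 (1959).

[15] W. Vervaat, Adv. Appl. Probab. **11**, 750 (1979).

[16] O. Tal-Friedman, Y. Roichman, and S. Reuveni, Phys. Rev. E **106**, 054116 (2022).

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6 and Lemma 2.3.9.

[18] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).
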